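\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathbf S^{n-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ga}{\mathcal G_\alpha}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{Sharp jump and variational inequalities for rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathcal T=\{T_\varepsilon\}_{\varepsilon>0}$ be the truncations of the singular integral on $\R^n$ with kernel $\Omega(y')|y|^{-n}$. We first show that $\mathcal T$ satisfies the jump inequality on $L^p$, $1<p<\infty$, when $\Omega\in H^1(\Sn)$. This answers a question of Ding, Hong and Liu. The main result concerns the Grafakos--Stefanov class $\Ga(\Sn)$. For $n=2,3$ and all $\alpha>0$, and for $n\ge4$ and $\alpha\ge\frac{n^2-3n+1}{2n-1}$, we determine up to endpoints the exponents $p$ for which the jump and variational inequalities hold. For large $\alpha$ the critical exponent is $\frac{2n-1}{n-1}(1+\alpha)$. The same range is sharp for the singular integral itself. For every $n$ and $\alpha$ we enlarge the range that Fan, Guo and Pan obtained for that operator.
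\end{abstract}

\section{Introduction}

Jump and variational inequalities quantify the pointwise convergence of a family of operators. They originate with L\'epingle \cite{Lep} for martingales and with Bourgain \cite{Bou} for ergodic averages. For truncated singular integrals they were developed in \cite{CJRW1,CJRW2,JSW}, and Ding, Hong and Liu \cite{DHL} then weakened the hypotheses on the kernel. For kernels in $L\log^+\!L$ the theory now reaches $p=1$, through the work of Lai \cite{Lai} on the maximal operator and of Bhojak and Shrivastava \cite{BS} on jumps and variation. This paper deals with the other classes of kernels studied in \cite{DHL}.

We introduce the notions involved one at a time and state the results along the way. Throughout, $n\ge2$.

\medskip
1. \emph{Jumps and variation of a family $\mathcal F$ of functions}

For $\mathcal F=\{F_t\}_{t>0}$, let $N_\lambda(\mathcal F)(x)$ be the supremum of the integers $N$ for which there are $s_1<t_1\le\dots\le s_N<t_N$ with $|F_{t_k}(x)-F_{s_k}(x)|>\lambda$ for all $k$. Put
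$$
J_p(\mathcal F)=\sup_{\lambda>0}\big\|\lambda\sqrt{N_\lambda(\mathcal F)}\big\|_p,\qquad
V_q(\mathcal F)=\sup_{t_0<t_1<\cdots}\Big(\sum_k|F_{t_k}-F_{t_{k-1}}|^q\Big)^{1/q}.
$$

\begin{lemma}[{\cite[Lemma 2.1]{JSW}}]\label{lem:var}
Let $\mathcal A$ be a family of linear operators such that $J_p(\mathcal Af)\le C_p\|f\|_p$ for all $p$ in an open interval containing $2$. Then $\|V_q(\mathcal Af)\|_p\le C_{p,q}\|f\|_p$ for these $p$ and all $q>2$.
\end{lemma}

2. \emph{The families $\mathcal T$ and $\mathcal M$ with kernels in $H^1$ and $L^1$}

For $\Omega\in L^1(\Sn)$ and $y'=y/|y|$, let $\mathcal T=\{T_\varepsilon\}_{\varepsilon>0}$ and $\mathcal M=\{M_t\}_{t>0}$, where
$$
T_\varepsilon f(x)=\int_{|y|>\varepsilon}\frac{\Omega(y')}{|y|^n}f(x-y)\,dy,\qquad
M_tf(x)=\frac1{t^n}\int_{|y|<t}\Omega(y')f(x-y)\,dy.
$$
Whenever $\mathcal T$ is considered, $\Omega$ is assumed to have mean zero. We write $T=T_\Omega=\lim_{\varepsilon\to0}T_\varepsilon$ and $T^*f=\sup_\varepsilon|T_\varepsilon f|$.

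\begin{thma}[\cite{DHL}]
Let $1<p<\infty$ and $q>2$. The operator $V_q(\mathcal T\,\cdot)$ is bounded on $L^p$ if $\Omega\in H^1(\Sn)$, and $J_p(\mathcal Tf)\le C\|f\|_p$ if $\Omega\in L\log^+\!L(\Sn)$. Moreover, $J_p(\mathcal Mf)\le C\|f\|_p$ if $\Omega$ lies in $H^1(\Sn)$ or in $L(\log^+\!L)^{1/2}(\Sn)$.
\end{thma}

The jump inequalities for $\mathcal T$ with $\Omega\in H^1$ and for $\mathcal M$ with $\Omega\in L^1$ were left open in \cite{DHL}. Both hold.

\begin{theorem}\label{thm:H1}
Let $1<p<\infty$ and $\Omega\in L^1(\Sn)$.

{\rm(i)} If the even part of $\Omega$ lies in $H^1(\Sn)$, in particular if $\Omega\in H^1(\Sn)$, then $J_p(\mathcal Tf)\le C\|f\|_p$.

{\rm(ii)} With no further assumption, $J_p(\mathcal Mf)\le C\|\Omega\|_1\|f\|_p$.
\end{theorem}

This is a short consequence of the rotation method \cite{CZ} and of a later theorem of Mirek, Stein and Zorin-Kranich \cite{MSZ}. The main work of the paper lies in the next results.

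\medskip
3. \emph{The family $\mathcal T$ under the Grafakos--Stefanov condition}

For $\alpha>0$, the class $\Ga(\Sn)$ of \cite{GS} consists of the $\Omega$ with
$$
\|\Omega\|_{\Ga}=\sup_{\xi\in\Sn}\int_{\Sn}|\Omega(\theta)|\Big(\log\frac e{|\theta\cdot\xi|}\Big)^{1+\alpha}d\theta<\infty .
$$
The best positive and negative results known to us are as follows.

\begin{thmb}
Let $\Omega\in\Ga(\Sn)$ and $\bar p=\max\{p,p'\}$. Then $T$ is bounded on $L^p$ if $\bar p<2+2\alpha$, and $T^*$ is bounded if $\bar p<1+2\alpha$ {\rm(Fan, Guo and Pan \cite{FGP})}. The jump inequality for $\mathcal T$ holds if $\bar p<(3+\alpha)/2$ {\rm(\cite{DHL})}.
\end{thmb}

\begin{thmc}
For $\Omega\in\Ga(\Sn)$, the operator $T$ may be unbounded on $L^p$ when $|\frac12-\frac1p|>\frac\alpha{1+\alpha}$ {\rm(Grafakos, Honz\'ik and Ryabogin \cite{GHR})}, and when $n=2$ and $\bar p>3(1+\alpha)$ {\rm(Honz\'ik \cite{Hon})}.
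\end{thmc}

There is a gap between these theorems for every $n$ and $\alpha$, even for $T$. To state our results, put
$$
\kappa=\frac{2n-1}{n-1},\qquad p_n=\max\Big\{n,\frac{2n}{n-1}\Big\},\qquad c_n=\frac{p_n-2}{2(p_n-\kappa)},\qquad \alpha_n=\frac{p_n}\kappa-1 .
$$
Then $c_2=c_3=1$, and $\frac12<c_n<1$ for $n\ge4$. Also $\alpha_2=\frac13$, and $\alpha_n=\frac{n^2-3n+1}{2n-1}$ for $n\ge3$.

\begin{theorem}\label{thm:pos}
Let $\alpha>0$ and $\Omega\in\Ga(\Sn)$. If
\begin{equation}\label{range}
\Big|\frac12-\frac1p\Big|<\min\Big\{\frac12-\frac1{\kappa(1+\alpha)},\ \frac{c_n\alpha}{1+\alpha}\Big\},
\end{equation}
then $J_p(\mathcal Tf)\le C_{n,p,\alpha}\|\Omega\|_{\Ga}\|f\|_p$. Consequently $V_q(\mathcal T\,\cdot)$ for $q>2$, $T^*$ and $T$ are bounded on $L^p$.
\end{theorem}

\begin{theorem}\label{thm:neg}
For each $\alpha>0$ there is an even $\Omega\in\Ga(\Sn)$ of mean zero such that $T$ is unbounded on $L^p$, and the jump inequality fails, whenever
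\begin{equation}\label{negrange}
\Big|\frac12-\frac1p\Big|>\min\Big\{\frac12-\frac1{\kappa(1+\alpha)},\ \frac{\alpha}{1+\alpha}\Big\}.
\end{equation}
\end{theorem}

\begin{corollary}
Suppose that $n\in\{2,3\}$ or $\alpha\ge\alpha_n$, and let
$$
P=\frac{2n-1}{n-1}(1+\alpha)\quad\text{if }\alpha\ge\alpha_n,\qquad P=\frac{2(1+\alpha)}{1-\alpha}\quad\text{if }\alpha<\alpha_n .
$$
The jump, variational and maximal inequalities and the boundedness of $T$ hold on $L^p$ for all $\Omega\in\Ga(\Sn)$ if $P'<p<P$. Each of them fails for some such $\Omega$ if $p>P$ or $p<P'$.
\end{corollary}

\begin{remark}
Since $\kappa>2$ and $c_n>\frac12$, the range \eqref{range} is always strictly larger than each range in Theorem B. For $n=2$, Theorem \ref{thm:neg} is essentially Theorem C, and the new fact is that those examples are optimal. For $n\ge3$ the exponent $\kappa(1+\alpha)$ appears to be new on both sides. As $\kappa\to2$ when $n\to\infty$, the range of Fan, Guo and Pan for $T$ is, up to endpoints, the largest one valid in all dimensions at once.
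\end{remark}

\begin{remark}
We do not decide the endpoints $p=P,P'$. For $n\ge4$ and $\alpha<\alpha_n$ a gap remains between \eqref{range} and \eqref{negrange}. Its main source is the condition $p>n$ in Proposition \ref{pro:inc}.
\end{remark}

The proof of Theorem \ref{thm:pos} begins by replacing $\Omega$, at frequency $2^S$, by a random sample of about $S^{1+\alpha}$ directions, as in Maurey's empirical method. The sampled directions are in general position. For such directions we prove an incidence estimate of Szemer\'edi--Trotter type, with no loss depending on the eccentricity of the tubes. It combines the multilinear Kakeya inequality \cite{Guth} on stopping balls with an orthogonality bound for the union of those balls, in the spirit of the high--low method \cite{GSW}. We pass from the multilinear to the linear estimate by a broad--narrow induction \cite{BG} over simplicial partitions \cite{Mat}.

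Theorems \ref{thm:H1} and \ref{thm:pos} are proved in Sections 2 and 3, except for the estimate for finitely many directions, which occupies Section 4. Section 5 contains the proof of Theorem \ref{thm:neg}.

\section{Proof of Theorem \ref{thm:H1}}

We write $k_t(x)=t^{-n}k(x/t)$. By monotone convergence and Fatou's lemma, it suffices to prove jump inequalities for finite sets of parameters, with uniform constants, and for $f$ with $\hat f\in C_c^\infty(\R^n\setminus\{0\})$. We use two known results.

\begin{lemma}[{\cite[Section 2]{MSZ}}]\label{lem:mink}
For $1<p<\infty$, the functional $J_p$ is equivalent to a seminorm, with constants independent of the finite parameter set. Hence $J_p(\int\mathcal F^u\,d\mu(u))\le C_p\int J_p(\mathcal F^u)\,d|\mu|(u)$.
\end{lemma}

\begin{lemma}[\cite{CJRW1,JSW}]\label{lem:1d}
For $1<p<\infty$ and $y\ne0$, the families
$$
\Big\{\int_0^1f(x-tsy)\,ds\Big\}_{t>0}\quad\text{and}\quad\Big\{\int_{|s|>t}f(x-sy)\frac{ds}s\Big\}_{t>0}
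$$
satisfy $J_p\le C_p\|f\|_p$, uniformly in $y$.
\end{lemma}

The second lemma is the one-dimensional theorem, applied on each line parallel to $y$. For $k\in L^1(\R^n)$ put $\mathcal I_kf=\{\int_\varepsilon^1k_t*f\,\frac{dt}t\}_{\varepsilon>0}$. The upper limit is immaterial, because $J_p$ depends only on differences.

\begin{lemma}\label{lem:rot}
Let $1<p<\infty$.

{\rm(i)} If $\eta(\infty)=0$ and $\int_0^\infty s\,|d\eta(s)|<\infty$, then the family
$$\Big\{\int_{\Sn}\Omega(\theta)\int_0^\infty\eta(s)f(x-ts\theta)\,ds\,d\theta\Big\}_{t>0}$$
satisfies $J_p\le C_{p,\eta}\|\Omega\|_1\|f\|_p$. In particular, $J_p(\{\phi_t*f\})\lesssim\|f\|_p$ for every radial Schwartz function $\phi$.

{\rm(ii)} If $k\in L^1(\R^n)$ and its even part lies in $H^1(\R^n)$, then $J_p(\mathcal I_kf)\lesssim\|f\|_p$.
\end{lemma}

\begin{proof}
For (i), the inner integral equals $-\int_0^\infty u\int_0^1f(x-tsu\theta)\,ds\,d\eta(u)$, so Lemmas \ref{lem:mink} and \ref{lem:1d} apply. They also give (ii) for odd $k$, since then
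$$
\int_\varepsilon^{\varepsilon'}k_t*f(x)\frac{dt}t=\frac12\int_{\R^n}k(y)\int_{\varepsilon<|t|<\varepsilon'}f(x-ty)\frac{dt}t\,dy .
$$
If $k\in H^1(\R^n)$ is even, its Riesz transforms $R_jk$ are odd and integrable, and $k_t*f=-\sum_j(R_jk)_t*R_jf$. This reduces the even case to the odd one.
\end{proof}

Theorem \ref{thm:H1}(ii) is Lemma \ref{lem:rot}(i) with $\eta(s)=s^{n-1}\one_{(0,1)}(s)$.

For Theorem \ref{thm:H1}(i), let $k(x)=(\log2)^{-1}\Omega(x')|x|^{-n}\one_{\{1<|x|<2\}}$. The difference $T_\varepsilon f-\int_\varepsilon^\infty k_t*f\,\frac{dt}t$ has the form in Lemma \ref{lem:rot}(i), with $\eta(s)=s^{-1}(1-\log_2s)\one_{(1,2)}(s)$. So it remains to check that $k\in H^1(\R^n)$ when $\Omega\in H^1(\Sn)$ has mean zero. By the atomic decomposition \cite{Col}, we may assume that $\Omega$ has mean zero, is supported in a cap of radius $\delta\le2$ and is bounded by $\delta^{1-n}$. Cut the interval $1<|x|<2$ into about $1/\delta$ intervals of length about $\delta$. Each resulting piece of $k$ is $O(\delta)$ times an atom on $\R^n$. Hence $\|k\|_{H^1}\lesssim1$. \qed

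\section{Proof of Theorem \ref{thm:pos}}

By Theorem \ref{thm:H1} we may assume that $\Omega$ is even, and we normalize $\|\Omega\|_{\Ga}=1$. Fix a real even $\psi\in\mathscr S(\R)$ with $\int\psi=1$ and $\operatorname{supp}\hat\psi\subset[-1,1]$. Fix a radial $\phi\in\mathscr S(\R^n)$ with $\hat\phi=1$ for $|\xi|\le1$ and $\hat\phi=0$ for $|\xi|\ge2$. Put
$$
A_\theta f(x)=\int_\R\psi(s)f(x-s\theta)\,ds,\qquad Q_\rho f=f-\phi_\rho*f,
$$
and let $\nu(x)=2\Omega(x')\psi(|x|)|x|^{1-n}$. Thus $\nu*f=\int_{\Sn}\Omega(\theta)A_\theta f\,d\theta$. For $p\ge2$ let
$$
\gamma(p)=\min\Big\{\frac\kappa p,\ 1-\frac1{c_n}\Big(\frac12-\frac1p\Big)\Big\}.
$$
This equals $\kappa/p$ for $p\ge p_n$ and is affine in $1/p$ for $2\le p\le p_n$. Condition \eqref{range} says that $(1+\alpha)\gamma(\bar p)>1$. The theorem follows from two propositions.

\begin{proposition}\label{pro:single}
For $2\le p<\infty$, $\epsilon>0$ and $S\ge1$,
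$$\|\nu*Q_{2^{-S}}f\|_p\lesssim S^{-(1+\alpha)\gamma(p)+\epsilon}\|f\|_p .$$
\end{proposition}

\begin{proposition}\label{pro:multi}
Let $S\ge1$ and $1<p<\infty$. Suppose that $\hat k$ is supported in $\{2^S\le|\xi|\le2^{2S+1}\}$ and that $|k(x)|+|\nabla k(x)|\lesssim2^{2(n+1)S}(1+|x|)^{-n-2}$. If convolution with $k$ has norm $A$ on $L^p$, then $J_p(\mathcal I_kf)\lesssim S(A+2^{-S})\|f\|_p$.
\end{proposition}

Indeed, $T_\varepsilon f-\int_\varepsilon^\infty\nu_t*f\,\frac{dt}t$ is covered by Lemma \ref{lem:rot}(i), with $\eta(s)=s^{-1}(\one_{\{s>1\}}-2\int_0^s\psi)$. In $L^1$ we have
$$
\nu=\nu*\phi_{1/2}+\sum_{S=1,2,4,\dots}k^S,\qquad k^S=\nu*(\phi_{2^{-2S}}-\phi_{2^{-S}}).
$$
The first term is a Schwartz function of integral zero, so Lemma \ref{lem:rot}(ii) applies to it. Each $k^S$ satisfies the hypotheses of Proposition \ref{pro:multi}, with $A\lesssim S^{-(1+\alpha)\gamma(\bar p)+\epsilon}$ by Proposition \ref{pro:single} and duality. For small $\epsilon$ the resulting bounds are summable over dyadic $S$, and Lemma \ref{lem:mink} gives the jump inequality. The remaining assertions follow from Lemma \ref{lem:var} and $T^*f\le V_q(\mathcal Tf)$.

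\subsection{Proof of Proposition \ref{pro:single}}

Let $\Sigma=\{\theta\in\Sn:\theta_n\ge n^{-1/2}\}$. We call a finite set $V\subset\Sigma$ \emph{$(D,L)$-generic} if
$$
\#\{\theta\in V:|\theta\cdot\xi|\le|\xi|/L\}\le D\qquad\text{for every }\xi\ne0 .
$$
The following estimate is proved in Section 4.

\begin{proposition}\label{pro:finite}
Let $p_n<p<\infty$, $\epsilon>0$ and $D\ge1$. There is $C_*=C_*(n,p,\epsilon)$ with the following property. If $L\ge2$ is a power of $2$, $V$ is $(D,L)$-generic, $\#V\le N\le L$, $0<\rho\le L^{-C_*}$ and $|c_\theta|\le1$, then
$$
\Big\|\sum_{\theta\in V}c_\theta A_\theta Q_\rho f\Big\|_p\le C_{n,p,\epsilon,D}\,N^{1-\kappa/p+\epsilon}\|f\|_p .
$$
\end{proposition}

For unit vectors $\xi$ and $0<\delta<1$, our normalization gives
\begin{equation}\label{slab}
\int_{|\theta\cdot\xi|\le\delta}|\Omega(\theta)|\,d\theta\le(\log(e/\delta))^{-1-\alpha}.
\end{equation}
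Hence $|\hat\nu(\xi)|\lesssim S^{-1-\alpha}$ for $|\xi|\ge2^S$, which is the case $p=2$ of Proposition \ref{pro:single}. By interpolation it remains to treat $p>p_n$, and we may take $S$ large and $\epsilon$ small. The sphere is covered by $2n$ rotated copies of $\Sigma$, so it suffices to bound $\int_\Sigma\Omega(\theta)A_\theta Q_\rho\,d\theta$ with $\rho=2^{-S}$.

Let $\pi$ be the probability measure on $\Sigma$ with density proportional to $1+|\Omega|$, and put $c_\theta=\Omega(\theta)/(1+|\Omega(\theta)|)$. Let
$$L=2^{\lfloor S/C_*\rfloor},\qquad N=\lfloor S^{1+\alpha-\epsilon}\rfloor,$$
and let $V$ consist of $N$ independent samples from $\pi$. They are almost surely distinct. Up to a bounded factor, our operator is the expectation of $N^{-1}\sum_{\theta\in V}c_\theta A_\theta Q_\rho$.

We claim that, for large $D=D(n,\alpha,\epsilon)$, the set $V$ is $(D,L)$-generic except with probability $O(1/N)$. Suppose that $D+1$ samples satisfy $|\theta\cdot\xi|\le1/L$ for a unit vector $\xi$. Project them onto $\xi^\perp$, and choose among the projections a basis of their span that has maximal volume. By Cramer's rule, each projection is a combination of this basis with coefficients in $[-1,1]$. It follows that there are $n-1$ samples whose span lies within distance $n/L$ of $D+2-n$ other samples. By \eqref{slab} and independence, this event has probability
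$$
\lesssim N^{n-1}(NS^{-1-\alpha})^{D+2-n}\le N^{n-1}S^{-\epsilon(D+2-n)},
$$
which proves the claim.

Use Proposition \ref{pro:finite} when $V$ is generic and the trivial bound $O(1)$ otherwise. The expected norm is $\lesssim N^{-\kappa/p+\epsilon}+N^{-1}$. Since $\epsilon$ is arbitrary, Proposition \ref{pro:single} follows. \qed

\subsection{Proof of Proposition \ref{pro:multi}}

Let $b=2^{(2n+4)S}$, and write $t=ub^j$ with $1\le u<b$ and $j\in\Z$. By Lemma \ref{lem:mink}, at the cost of a factor $\log b\approx S$, it suffices to bound the jumps of $\{\sum_{j\ge i}k_{ub^j}*f\}_{i\in\Z}$ for fixed $u$. By dilation we may take $u=1$.

Put $K_j=k_{b^j}$, $Bf=\sum_jK_j*f$ and $s_i=2^{-2S-1}b^i$. The Fourier supports give
$$\sum_{j\ge i}K_j*f=\phi_{s_i}*Bf.$$
By Lemma \ref{lem:rot}(i), it therefore suffices to show $\|Bf\|_p\lesssim(A+2^{-S})\|f\|_p$. Since $\|\hat k\|_\infty\le A$, every partial sum of $B$ has norm at most $A$ on $L^2$. By duality we may assume $p>2$.

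We use the sharp maximal function, following Seeger \cite{See}. Let $M$ be the Hardy--Littlewood maximal operator. Let $Q\ni x$ be a cube of side $\ell$, with $b^i\le\ell<b^{i+1}$. We estimate the mean oscillation of $Bf$ on $Q$ in three parts.
\begin{itemize}
\item The terms $j=i,i+1$ contribute $\lesssim M(\sup_j|K_j*f|)(x)$.
\item For $j<i$, the function $f\one_{3Q}$ contributes $\lesssim A\,M(|f|^2)(x)^{1/2}$ by the $L^2$ bound. The rest of $f$ contributes $\lesssim2^{2(n+1)S}\sum_{j<i}(b^j/\ell)Mf(x)\lesssim2^{-S}Mf(x)$.
\item For $j>i+1$, the gradient bound gives $\lesssim2^{2(n+1)S}\sum_{j>i+1}(\ell/b^j)Mf(x)\lesssim2^{-S}Mf(x)$.
\end{itemize}
Moreover,
$$
\big\|\sup_j|K_j*f|\big\|_p^p\le A^p\sum_j\|(\phi_{s_j}-\phi_{s_{j+1}})*f\|_p^p\lesssim A^p\|f\|_p^p,
$$
where the last step follows by interpolation between $p=2$ and $p=\infty$. The Fefferman--Stein inequality completes the proof. \qed

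\section{Proof of Proposition \ref{pro:finite}}

Write $d=n-1$, so that $\kappa=2+1/d$. The assumption $p>p_n$ gives
$$p>n,\qquad p>2+2/d,\qquad p>3.$$
Constants may depend on $n,p,D,\epsilon$. We may assume that $\epsilon<1$ and that $N$ is large in terms of these parameters. We write $X\lessapprox Y$ for $X\lesssim N^{C\epsilon}Y$ with $C=C(n,p)$. Subsets of $V$ are again generic, and Plancherel's theorem gives
\begin{equation}\label{orth}
\Big\|\sum_{\theta\in V}h_\theta\Big\|_2^2\le D\sum_{\theta\in V}\|h_\theta\|_2^2\quad\text{if }\operatorname{supp}\hat h_\theta\subset\{|\theta\cdot\xi|\le|\xi|/L\}.
\end{equation}
Fix $\chi\in\mathscr S(\R^n)$ with $|\chi|\ge1$ on $B(0,n)$ and $\operatorname{supp}\hat\chi\subset B(0,1)$.

We need two geometric estimates. A \emph{cylinder with direction $\theta$} is an open set $E$ with $E+\R\theta=E$. We write $\sigma(E)$ for the $d$-dimensional measure of $E\cap\theta^\perp$.

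\begin{proposition}\label{pro:inc}
Let $V$ be $(D,L)$-generic with $\#V\le N$. For $\theta\in V$ let $E_\theta$ be a cylinder with direction $\theta$, such that $|E_\theta\cap B|\le a|B|$ for all balls $B$ of radius $1$. Let $B_0$ be a ball of radius $\ell_0\ge L^{4n}$, and put
$$G_V=\sum_{\theta\in V}\one_{E_\theta},\qquad\mm(V)=\ell_0\sum_{\theta\in V}\sigma(E_\theta).$$
If $t\ge N^{2\epsilon}\big(a\,\#V+(\#V)^{1-1/d}\big)$, then
\begin{equation}\label{inc}
\int_{B_0\cap\{G_V\ge t\}}G_V^p\lesssim N^\epsilon(\#V)^{p-2}a^{1/d}\,\mm(V).
\end{equation}
\end{proposition}

For the second estimate, let $F$ have finite measure, let $|f|\le c\one_F$, and put $f_\theta=c_\theta A_\theta Q_\rho f$. We choose the constant $c$ so that $|f_\theta|\le1$. The Fourier transform of $f_\theta$ is supported in $\{|\theta\cdot\xi|\le1,\ |\xi|\ge1/\rho\}$. Since $\rho\le1/L$,
\begin{equation}\label{basic}
\sum_{\theta\in V}\|f_\theta\|_2^2\lesssim|F|,\qquad|\theta\cdot\nabla f_\theta|\lesssim1 .
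\end{equation}
Let $w$ be the multiple of $(1+|x|)^{-n-1}$ that has integral $1$.

\begin{proposition}\label{pro:kak}
For $\delta>0$ and $0<\lambda\le1$,
$$
\int_{\R^n}\big(\#\{\theta\in V:|f_\theta|^2*w_\delta(x)>\lambda\}\big)^2dx\lessapprox\lambda^{-2}(1+N\lambda)^{1-1/d}|F| .
$$
\end{proposition}

Assuming these two propositions, we show that
\begin{equation}\label{restricted}
\Big\|\sum_{\theta\in V}f_\theta\Big\|_p^p\lessapprox N^{p-\kappa}|F| .
\end{equation}
As $p>p_n$ and $\epsilon$ are arbitrary, Proposition \ref{pro:finite} then follows by real interpolation.

\medskip\noindent{\bf Choice of scales.}
Let $j_*=\lceil1/\epsilon\rceil$, $C_*=4n(j_*+2)$ and $\delta_j=L^{-4nj}$. Put $m^j_\theta=|f_\theta|^2*w_{\delta_j}$. On a ball of radius $O(\delta_j)$, the function $m_\theta^j$ is constant up to a bounded factor and dominates the mean of $|f_\theta|^2$.

Let $q$ be a dyadic cube of side $\delta_{j_*+1}$, with centre $x_q$, and let $\theta\in V$. The numbers $\mu_j=\max\{m_\theta^j(x_q),1/N\}$ lie in $[1/N,1]$. So there is $j\in\{1,\dots,j_*\}$ with $\mu_{j+1}\le N^\epsilon\mu_j$. Choose such a $j$, and choose $\lambda\in\{2^i/N:i\ge0\}$ with $\lambda\le\mu_j<2\lambda$. This partitions $V$ into $O(\log N)$ classes $V_{j,\lambda}(q)$. Fix $j$ and $\lambda$, and define
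$$
g=\sum_{\theta\in V_{j,\lambda}(q)}f_\theta\quad\text{on each cube }q .
$$
It suffices to prove \eqref{restricted} for $g$.

For a dyadic cube $B$ of side $\delta_j$, put
$$
V_B=\bigcup_{q\subset B}V_{j,\lambda}(q),\qquad N_B=\#V_B,\qquad Y_B=\sum_{\theta\in V_B}\int_Bm^j_\theta .
$$
We claim that, whenever $N_B\ge1$,
\begin{equation}\label{local}
\int_B|g|^p\lessapprox\big(N_B^{p-2}\lambda^{1/d}+N_B^{p-\kappa}\big)Y_B .
\end{equation}

\medskip\noindent{\bf Estimate of \eqref{local} for small values of $g$.}
Let $\chi_q(x)=\chi((x-x_q)/\delta_{j_*+1})$. Since $\rho\le\delta_{j_*+2}$, the functions $\chi_qf_\theta$ satisfy the support condition in \eqref{orth}. Also $\sum_{q\subset B}|\chi_q|^2\lesssim|B|\,w_{\delta_j}(\cdot-x_B)$, where $x_B$ is the centre of $B$. Hence
$$
\int_B|g|^2\lesssim\sum_{q\subset B}\sum_{\theta\in V_B}\int|\chi_qf_\theta|^2\lesssim Y_B .
$$
Let $h_0=N^{3\epsilon}(N_B\lambda^{1/2}+N_B^{1-1/d})$. The set where $|g|\le h_0$ contributes $\lesssim h_0^{p-2}Y_B$ to \eqref{local}. This is acceptable, because $p-2\ge2/d$ and $p-2\ge1$.

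\medskip\noindent{\bf Estimate of \eqref{local} for large values of $g$.}
Let $h_0\le h\le N_B$, and let $x\in q\subset B$ satisfy $|g(x)|>h$. The terms with $|f_\theta(x)|\le h/(2N_B)$ contribute at most $h/2$ to $g(x)$. So there is a dyadic number $b\in[h/(4N_B),1]$ such that $|f_\theta(x)|>b$ for at least
$$t=\frac{c'h}{b\log N}$$
directions $\theta\in V_{j,\lambda}(q)$. Here $c'>0$ is an absolute constant.

Fix $b$. For $\theta\in V_B$, let $E_\theta$ be the union of the lines $y+\R\theta$, over all $y$ such that $|f_\theta(y)|>b$ and $y$ is interior to a cube $q\subset B$ with $\theta\in V_{j,\lambda}(q)$. By \eqref{basic}, and because $\delta_j\le N^{-8}$ and $b\ge1/(4N)$, we have $|f_\theta|>b/2$ on $E_\theta\cap CB$ for any fixed $C$. Therefore
$$
\delta_j\sum_{\theta\in V_B}\sigma(E_\theta)\lesssim b^{-2}Y_B .
$$
A ball of radius $\delta_{j+1}$ that meets $E_\theta$ can be moved in the direction $\theta$ until it contains one of the points $y$ above. At such a point $m_\theta^{j+1}(y)\lesssim N^\epsilon\lambda$. So the density of $E_\theta$ in the ball is at most
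$$a=CN^\epsilon\lambda b^{-2}.$$

The choice of $h_0$ gives
$$
t\gtrsim\frac{N^{3\epsilon}N_B^{1-1/d}}{\log N},\qquad
\frac t{aN_B}\gtrsim\frac{h^2}{N^\epsilon\lambda N_B^2\log N}\ge\frac{N^{5\epsilon}}{\log N}.
$$
Thus Proposition \ref{pro:inc} applies to $V_B$, with $\delta_{j+1}$ as the unit of length. It yields
$$
h^p\,\Big|\Big\{x\in B:\sum_{\theta\in V_B}\one_{E_\theta}(x)\ge t\Big\}\Big|
\lessapprox b^{p-2-2/d}N_B^{p-2}\lambda^{1/d}Y_B\le N_B^{p-2}\lambda^{1/d}Y_B .
$$
Summing over the $O(\log^2N)$ dyadic values of $b$ and $h$ proves \eqref{local}.

\medskip\noindent{\bf Summation over $B$.}
By \eqref{basic}, $\sum_BY_B\lesssim|F|$. This handles the second term of \eqref{local}, and also the first term when $\lambda=1/N$. If $\lambda>1/N$, then $m^j_\theta\approx\lambda$ on $B$ for every $\theta\in V_B$, so $Y_B\approx N_B\lambda|B|$. Since $p\ge3$, Proposition \ref{pro:kak} gives
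$$
\sum_BN_B^{p-2}\lambda^{1/d}Y_B\lesssim N^{p-3}\lambda^{1+1/d}\sum_BN_B^2|B|\lessapprox N^{p-3}N^{1-1/d}|F|=N^{p-\kappa}|F| .
$$
This proves \eqref{restricted}. \qed

\medskip
Both remaining proofs use the simplicial partition theorem. We say that $\xi\in\R^n$ \emph{splits} a set $\tau\subset\Sigma$ if $\operatorname{sgn}(\theta\cdot\xi)$ is not constant for $\theta\in\tau$.

\begin{lemma}[Matou\v sek \cite{Mat}]\label{lem:part}
Let $r\ge2$, and let $V\subset\Sigma$ be finite with $\#V\ge2r$. Then $V$ can be partitioned into at most $2r$ cells, each with at most $2\#V/r$ elements, so that every $\xi$ splits at most $C_nr^{1-1/d}$ cells.
\end{lemma}

This is the theorem of \cite{Mat} applied to the points $\theta/\theta_n$ of the affine space $\{x_n=1\}$. For $d=1$ one takes blocks of consecutive points.

\subsection{Proof of Proposition \ref{pro:inc}}

Call $\tau_1,\dots,\tau_n\subset V$ \emph{transversal} if there is $\Lambda\in SL_n(\R)$ with $\|\Lambda\|\|\Lambda^{-1}\|\le L^{2n}$ and
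$$
|\det(\Lambda\theta^1,\dots,\Lambda\theta^n)|\ge\tfrac12(2n)^{-n/2}\prod_k|\Lambda\theta^k|\qquad\text{for all }\theta^k\in\tau_k .
$$
The map $\Lambda$ in the next lemma is a quantitative form of Forster's isotropic position \cite{For}.

\begin{lemma}\label{lem:trans}
Partition a $(D,L)$-generic set as in Lemma \ref{lem:part}, and let $R=C_1r^{1-1/d}$ with $C_1=C_1(n,D)$ large. Every family of at least $R$ cells contains $n$ transversal cells.
\end{lemma}

\begin{proof}
Choose $\theta_\tau\in\tau$ for each cell of the family. Let $\mathbb E$ denote the average over the family, and put $\Phi(\Lambda)=\mathbb E\log|\Lambda\theta_\tau|$ for $\Lambda\in SL_n(\R)$. There is a unit vector $\xi$ with $|\Lambda\theta|\ge\|\Lambda\||\theta\cdot\xi|$ for all $\theta$. Hence $|\Lambda\theta_\tau|\ge\|\Lambda\|/L$ with at most $D$ exceptions. In all cases $|\Lambda\theta_\tau|\ge\|\Lambda\|^{1-n}$. If $R\ge2nD$, it follows that
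$$\Phi(\Lambda)\ge\tfrac12\log\|\Lambda\|-\log L.$$
Since $\Phi(I)=0$, the function $\Phi$ attains its minimum at some $\Lambda$ with $\|\Lambda\|\le L^2$. Then $\|\Lambda\|\|\Lambda^{-1}\|\le L^{2n}$. Put $u_\tau=\Lambda\theta_\tau/|\Lambda\theta_\tau|$. Differentiating $\Phi(e^{sX}\Lambda)$ at $s=0$, for symmetric traceless $X$, gives $\mathbb E(u_\tau\cdot\xi)^2=1/n$ for all unit vectors $\xi$.

Let $\eta=\eta(n)$ be small, and take an $\eta/2$-net $\mathcal N$ of $\Sn$. Two unit vectors at distance greater than $\eta$ have inner products of opposite signs with some $\xi\in\mathcal N$. Discard the cells that are split by some $\Lambda^T\xi$ with $\xi\in\mathcal N$. If $C_1$ is large, these form a fraction at most $1/(2n)$ of the family. On each remaining cell $\tau$, the vector $\Lambda\theta/|\Lambda\theta|$ stays within $\eta$ of $u_\tau$. For each unit $\xi$, some remaining cell has $(u_\tau\cdot\xi)^2\ge1/(2n)$. So we can choose remaining cells $\tau_1,\dots,\tau_n$ in turn, with each $u_{\tau_k}$ at distance at least $(2n)^{-1/2}$ from the span of the previous ones. For small $\eta$ these cells are transversal.
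\end{proof}

We use Guth's endpoint multilinear Kakeya inequality \cite[Theorem 2]{Guth} in the following form. Let $\tau_1,\dots,\tau_n$ be finite sets of unit vectors with $|\det(\theta^1,\dots,\theta^n)|\gtrsim1$ whenever $\theta^k\in\tau_k$, and let $E_\theta$ be cylinders. Then
$$\int\prod_k\Big(\sum_{\theta\in\tau_k}\one_{E_\theta}\Big)^{1/d}\lesssim\prod_k\Big(\sum_{\theta\in\tau_k}\sigma(E_\theta)\Big)^{1/d}.$$
(The theorem is stated for round tubes of equal radius. To obtain this form, cover compact subsets of the cross-sections by small discs with bounded overlap.) Keeping only the lines that meet a ball $B$, we get
\begin{equation}\label{guth}
\frac1{|B|}\int_B\prod_{k=1}^n\Big(\sum_{\theta\in\tau_k}\one_{E_\theta}\Big)^{1/d}\lesssim\prod_{k=1}^n\Big(\sum_{\theta\in\tau_k}\frac{|E_\theta\cap2B|}{|B|}\Big)^{1/d}.
\end{equation}

The next lemma is the main step.

\begin{lemma}\label{lem:broad}
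In the setting of Proposition \ref{pro:inc}, let $\tau_1,\dots,\tau_n\subset V$ be transversal. Let $t\ge1$, and suppose that $\beta:=N^\epsilon a\,\#V/t\le1$. Then the set $U=\{x\in B_0:G_{\tau_k}(x)\ge t\text{ for all }k\}$ satisfies
$$|U|\lesssim t^{-2}\beta^{1/d}\,\mm(V).$$
\end{lemma}

\begin{proof}
In this proof an \emph{ellipsoid} is the image of a ball under $\Lambda^{-1}$. Its circumradius is at most $\ell_1:=L^{2n}$ times its inradius. Let $M_\Lambda$ be the centred maximal operator over ellipsoids, and put
$$
\Psi_\theta=\min\{1,\beta^{-1}M_\Lambda\one_{E_\theta}\},\qquad W=\Big\{\sum_{\theta\in V}\Psi_\theta>t/2\Big\}.
$$
Each $\Psi_\theta$ is constant in the direction $\theta$ and equals $1$ on $E_\theta$. The set $W$ is open and contains $U$.

\emph{The set $W$ is small.} After the change of variables $\Lambda$, the function $M_\Lambda\one_{E_\theta}$ is dominated by the $d$-dimensional maximal function of the cross-section. The weak type $(1,1)$ inequality therefore gives
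\begin{equation}\label{psi2}
\int_{\theta^\perp}\Psi_\theta^2\lesssim\sigma(E_\theta)/\beta .
\end{equation}
Next let $B$ be a ball of radius $\ell_1$. The density of $E_\theta$ in a convex set containing a unit ball is $O(a)$. So $M_\Lambda\one_{E_\theta}\le M_\Lambda\one_{E_\theta\cap2B}+Ca$ on $B$, and the weak type inequality gives
$$
\frac1{|B|}\int_B\Psi_\theta\lesssim\int_0^1\min\Big\{1,\frac a{\beta s}\Big\}ds\lesssim\frac a\beta\log\Big(2+\frac\beta a\Big).
$$
Summing over $\theta$, we obtain
\begin{equation}\label{psi1}
\frac1{|B|}\int_B\sum_{\theta\in V}\Psi_\theta\lesssim tN^{-\epsilon}\log N .
\end{equation}
As $N$ is large, $|\phi_{\ell_1}*\sum\Psi_\theta|\le t/4$ everywhere. Hence $|\sum Q_{\ell_1}\Psi_\theta|>t/4$ on $W$.

Let $\chi_0(x)=\chi((x-x_0)/\ell_0)$, where $x_0$ is the centre of $B_0$. The Fourier transform of $\chi_0Q_{\ell_1}\Psi_\theta$ is supported where $|\theta\cdot\xi|\le1/\ell_0$ and $|\xi|\ge1/(2\ell_1)$. Since $\ell_0\ge2L\ell_1$, we may use \eqref{orth}. Together with \eqref{psi2}, it gives
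\begin{equation}\label{Wsmall}
|W\cap2B_0|\lesssim t^{-2}\sum_{\theta\in V}\|\chi_0Q_{\ell_1}\Psi_\theta\|_2^2\lesssim t^{-2}\beta^{-1}\mm(V).
\end{equation}

\emph{The set $U$ is a small part of $W$.} For $x\in U$, let $\mathcal E_x$ be the largest open ellipsoid with centre $x$ that lies in $W$. By \eqref{psi1}, $W$ contains no ball of radius $\ell_1$. So $\mathcal E_x$ has circumradius at most $\ell_1^2\le\ell_0$, and $\mathcal E_x\subset2B_0$. By Vitali's lemma there are disjoint ellipsoids $\mathcal E$ of this kind such that the sets $5\mathcal E$ cover $U$.

Fix one of them, and choose $z\in\partial\mathcal E\setminus W$. At most $t/2$ directions have $\Psi_\theta(z)=1$. Discard them. The other directions satisfy
$$
\sum_\theta\frac{|E_\theta\cap10\mathcal E|}{|\mathcal E|}\lesssim\sum_\theta M_\Lambda\one_{E_\theta}(z)=\beta\sum_\theta\Psi_\theta(z)\le\beta t/2 .
$$
Every point of $U$ still lies in at least $t/2$ cylinders from each $\tau_k$. Applying \eqref{guth} after the change of variables $\Lambda$, we find $|U\cap5\mathcal E|\lesssim\beta^{n/d}|\mathcal E|$. Thus $|U|\lesssim\beta^{1+1/d}|W\cap2B_0|$, and \eqref{Wsmall} finishes the proof.
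\end{proof}

We now prove Proposition \ref{pro:inc}. Let $R$ be as in Lemma \ref{lem:trans}. Fix a constant $r>2$ so large that
\begin{equation}\label{choice}
4R\le\min\{r/2,\ (r/2)^{1-1/d+\epsilon}\},\qquad4^pR^{p-1}(2/r)^{p-2}\le\tfrac12 .
\end{equation}
The second condition can be met because its left side is a constant times $r^{1-(p-1)/d}$, and $p>n$. Keeping $N$, $L$, $a$ and $B_0$ fixed, we prove \eqref{inc} by induction on $\#V$, under the hypothesis
\begin{equation}\label{hyp}
t\ge4r\max\{N^\epsilon a\,\#V,\ (\#V)^{1-1/d+\epsilon}\}.
\end{equation}
For large $N$ this is weaker than the hypothesis of the proposition.

If $0<\#V<2r$, then $t>\#V$ and the integral vanishes. Otherwise, partition $V$ by Lemma \ref{lem:part}. Call a cell $\tau$ \emph{significant} at $x$ if $G_\tau(x)\ge G_V(x)/(4r)$. The significant cells carry at least half of $G_V(x)$.

Consider first the points $x\in B_0$ that have at least $R$ significant cells and satisfy $t'\le G_V(x)<2t'$, where $t'\in\{t,2t,4t,\dots\}$ and $t'\le\#V$. By Lemma \ref{lem:trans}, they lie in at most $(2r)^n$ sets of the kind in Lemma \ref{lem:broad}, with threshold $t'/(4r)$. That lemma applies because of \eqref{hyp}. Since $p>\kappa$, the total contribution of such points to \eqref{inc} is at most
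$$
C_r\sum_{t'}(t')^{p-2}\Big(\frac{N^\epsilon a\,\#V}{t'}\Big)^{1/d}\mm(V)\le C_r'N^\epsilon(\#V)^{p-2}a^{1/d}\mm(V).
$$

At the other points of $\{G_V\ge t\}$ there are fewer than $R$ significant cells. Those with $G_\tau\ge G_V/(4R)$ then carry at least a quarter of $G_V$. By H\"older's inequality,
$$
G_V^p\le4^pR^{p-1}\sum_\tau G_\tau^p\,\one_{\{G_\tau\ge t/(4R)\}}.
$$
By the first condition in \eqref{choice}, each pair $(\tau,t/(4R))$ satisfies \eqref{hyp}. Suppose that \eqref{inc} holds for the cells with constant $C_2$. Since $\sum_\tau\mm(\tau)=\mm(V)$, the second condition in \eqref{choice} shows that \eqref{inc} holds for $V$ with constant $C_r'+C_2/2$. The induction closes with $C_2=2C_r'$. \qed

\subsection{Proof of Proposition \ref{pro:kak}}

The argument is a relative of the $L^2$ estimates for directional maximal operators in \cite{ASV,DP}.

Write $m_\theta=|f_\theta|^2*w_\delta$ and $Z_\theta=\{m_\theta>\lambda\}+[-1,1]\theta$. Choose $\zeta\in\mathscr S(\R)$ with $\zeta\ge\one_{[-1,1]}$ and $\operatorname{supp}\hat\zeta\subset[-1,1]$. In this subsection we put
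$$
G_\theta(x)=\lambda\int_\R\zeta(s)\one_{Z_\theta}(x-s\theta)\,ds,\qquad G_\tau=\sum_{\theta\in\tau}G_\theta .
$$
Then $\lambda\one_{\{m_\theta>\lambda\}}\le G_\theta\lesssim\lambda$, and $\hat G_\theta$ is supported in $\{|\theta\cdot\xi|\le1\}$. The function $m_\theta\ge0$ has Fourier support in $\{|\theta\cdot\xi|\le2\}$, so it is reproduced by convolution along $\theta$ with a Schwartz function. Since $\lambda\one_{Z_\theta}\le\sup_{|s|\le1}m_\theta(\cdot+s\theta)$, this gives
\begin{equation}\label{Gm}
G_\theta(x)\lesssim\int_\R m_\theta(x-s\theta)(1+|s|)^{-n-2}\,ds .
\end{equation}
In particular, $\|G_V\|_1\lesssim|F|$ by \eqref{basic}. It therefore suffices to prove
\begin{equation}\label{kakgoal}
\|G_V\|_2^2\lessapprox(1+N\lambda)^{1-1/d}\|G_V\|_1 .
\end{equation}

For $\tau\subset V$ let $\Xi_\tau=\{\xi:|\theta\cdot\xi|\le\sqrt n\,\theta_n\text{ for all }\theta\in\tau\}$. We first show that
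\begin{equation}\label{low}
\int_{\Xi_\tau}|\hat G_\tau|^2\lesssim N^{n\epsilon}\|G_\tau\|_1 .
\end{equation}
This is clear if $\#\tau\le D$, since then $G_\tau\lesssim1$. If $\#\tau>D$, genericity shows that the convex hull $K$ of $\tau\cup(-\tau)$ contains $B(0,1/L)$. For $\theta\in\tau$, the kernel of $A_\theta Q_\rho$ has total variation $O(1/N)$ outside $N^\epsilon K$. So on $x+K$ we may replace $f$ by $f\one_{x+2N^\epsilon K}$, with an error $O(1/N)$ in each $f_\theta$. Then \eqref{basic} gives
$$\sum_{\theta\in\tau}\int_{x+K}|f_\theta|^2\lesssim N^{n\epsilon}|K|\qquad\text{for all }x.$$
By convolution with $w_\delta$, the same bound holds with $m_\theta$ in place of $|f_\theta|^2$. The set $(1+|s|)K$ contains $K-s\theta$ and is covered by $O((1+|s|)^n)$ translates of $K$. So \eqref{Gm} gives $\int_{x+K}G_\tau\lesssim N^{n\epsilon}|K|$.

Let $\omega$ be the uniform probability measure on $K/(10\sqrt n)$. Then $\hat\omega\ge\frac12$ on $\Xi_\tau$, and
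$$\|G_\tau*\omega\|_2^2\le\|G_\tau*\omega\|_\infty\|G_\tau\|_1\lesssim N^{n\epsilon}\|G_\tau\|_1.$$
This proves \eqref{low}.

Let $\Gamma(s)$ be the least constant such that $\|G_{V'}\|_2^2\le\Gamma(s)\|G_{V'}\|_1$ for all $V'\subset V$ with $\lambda\,\#V'\le s$. Trivially $\Gamma(s)\lesssim s$. Suppose that $\lambda\,\#V'>2r$, and partition $V'$ by Lemma \ref{lem:part}. If $\hat G_\tau(\xi)\ne0$, then some $\theta\in\tau$ has $|\theta\cdot\xi|\le1\le\sqrt n\,\theta_n$. If also $\xi\notin\Xi_\tau$, then one of the vectors $\xi\pm\sqrt n\,e_n$ splits $\tau$. By the Cauchy--Schwarz inequality,
$$
|\hat G_{V'}|^2\le4C_nr^{1-1/d}\sum_\tau|\hat G_\tau|^2+4r\sum_\tau\one_{\Xi_\tau}|\hat G_\tau|^2 .
$$
With \eqref{low}, this yields
$$\Gamma(s)\le4C_nr^{1-1/d}\,\Gamma(2s/r)+C_rN^{n\epsilon}\qquad\text{for }s>2r.$$
Fix $r$ so that $8C_nr^{1-1/d}\le(r/2)^{1-1/d+\epsilon}$. Iteration gives $\Gamma(s)\lesssim N^{n\epsilon}s^{1-1/d+\epsilon}$ for $s\ge1$, and \eqref{kakgoal} follows. \qed

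\section{Proof of Theorem \ref{thm:neg}}

As in \cite{GHR}, we transfer the problem to the torus. For $v_i\in\Z^n$, let $P_i$ be the projection of a function on $\mathbb T^n$ onto the nonzero frequencies orthogonal to $v_i$. In this section $C$ depends only on $n$.

\begin{lemma}\label{lem:torus}
Let $2<p<\infty$, and let $N$ be a large prime. There are vectors $v_1,\dots,v_N\in\Z^n$ with $|v_i|\le N^C$, any $n$ of which are linearly independent, numbers $a_i\in\{0,\pm1\}$, and a trigonometric polynomial $g\ne0$ of degree at most $N^C$, such that
$$
\Big\|\sum_ia_iP_ig\Big\|_{p'}\gtrsim\frac{N^{\max\{1-\kappa/p,\ 1/2-1/p\}}}{\log N}\,\|g\|_{p'} .
$$
\end{lemma}

\begin{proof}
For the exponent $\frac12-\frac1p$, take $v_i=(1,i,\dots,i^{n-1})$ and $g(x)=\sum_{j=1}^Ne^{2\pi\sqrt{-1}(jx_1-x_2)}$. Then $P_ig$ is the $i$th term of $g$, and $\|g\|_{p'}\approx N^{1/p}$. By Khintchine's inequality, some choice of signs gives $\|\sum a_iP_ig\|_{p'}\gtrsim N^{1/2}$.

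For the exponent $1-\kappa/p$ we use a construction from \cite{BHPT}. The integer vectors congruent modulo $N$ to a multiple of $(1,i,\dots,i^{n-1})$ form a lattice of determinant $N^{n-1}$. By Minkowski's theorem it contains a vector $v_i\ne0$ with $|v_i|_\infty\le N^{(n-1)/n}$. This vector is nonzero modulo $N$. So any $n$ of the $v_i$ are independent, by the Vandermonde determinant.

Let $m=\lceil N^{\kappa/n}\rceil$, and let $g$ be the Fej\'er kernel, $\hat g(\xi)=\prod_k(1-|\xi_k|/m)_+$. Then $\|g\|_{p'}\le m^{n/p}\approx N^{\kappa/p}$. Put
$$g_i=1+P_ig,\qquad H_i=\#\{\xi\in\Z^n:|\xi|_\infty\le m/2,\ \xi\cdot v_i=0\}.$$
The form $\xi\cdot v_i$ takes $O(mN^{(n-1)/n})$ values on $\Z^n\cap[0,m/2]^n$. Taking differences within a largest level set gives $H_i\gtrsim m^{n-1}N^{-(n-1)/n}\gtrsim N$. Taking differences within cubes of side $m/2$ shows that $g_i$ has $O(H_i)$ nonzero coefficients. Hence
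$$\|g_i\|_\infty\lesssim H_i,\qquad\|g_i\|_2^2\approx H_i.$$

Choose a set $I$ of $N'\gtrsim N/\log N$ indices on which $H_i\approx H$ for a single number $H\gtrsim N$. Let $X=\sum_{i\in I}|g_i|^2$, so that $\int X\approx N'H$. The spectrum of $|g_i|^2$ lies in $v_i^\perp$, and a nonzero frequency lies in at most $n-1$ of these hyperplanes. Therefore
$$
\int X^2\le\Big(\int X\Big)^2+(n-1)\sum_{i\in I}\int|g_i|^4\lesssim N'H^3 .
$$
By H\"older's inequality,
$$
\int X^{p'/2}\ge\Big(\int X\Big)^{2-p'/2}\Big(\int X^2\Big)^{p'/2-1}\gtrsim N'H^{p'-1}\gtrsim\frac{N^{p'}}{\log N}.
$$
Take random signs $a_i$ for $i\in I$, and $a_i=0$ otherwise. The $p'$th moment of $\sum a_i$ is at most $N^{p'/2}$. So Khintchine's inequality gives a choice of signs with $\|\sum a_iP_ig\|_{p'}\gtrsim N/\log N$, as required.
\end{proof}

Let $\mathcal X$ be the Banach space of even functions of mean zero in $\Ga(\Sn)$. For $\Omega\in\mathcal X$, the operator $T_\Omega$ has the multiplier
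$$
m_\Omega(\xi)=\int_{\Sn}\Omega(y)\log\frac1{|y\cdot\xi'|}\,dy,\qquad\|m_\Omega\|_\infty\le\|\Omega\|_{\Ga}.
$$
For $\theta\in\Sn$ and $s\ge2$, let $\omega_\theta^s$ be the probability density of $\pm(\theta+2^{-s}u)/|\theta+2^{-s}u|$, where the sign is random and $u$ is uniform in the unit ball of $\theta^\perp$. For unit vectors $\xi$,
\begin{equation}\label{bump}
\int_{\Sn}\omega_\theta^s(y)\Big(\log\frac e{|y\cdot\xi|}\Big)^{1+\alpha}dy\lesssim\min\Big\{s,\ \log\frac e{|\theta\cdot\xi|}\Big\}^{1+\alpha}.
\end{equation}
Indeed, if $|\theta\cdot\xi|\ge2^{1-s}$, then $|y\cdot\xi|\approx|\theta\cdot\xi|$ on the support. Otherwise $u\cdot\xi$ has a bounded density.

Let $p>2$ satisfy \eqref{negrange}. With the data of Lemma \ref{lem:torus}, put $\theta_i=v_i/|v_i|$, $S=N^{1/(1+\alpha)}$ and
$$
\Omega=\frac1N\sum_{i=1}^Na_i\big(\omega^{2S}_{\theta_i}-\omega^S_{\theta_i}\big)\in\mathcal X .
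$$
Any $n$ of the $v_i$ have determinant at least $1$ in absolute value. So each unit vector $\xi$ satisfies $|\theta_i\cdot\xi|\ge N^{-C}$ for all but at most $n-1$ indices, after enlarging $C$. By \eqref{bump},
$$\|\Omega\|_{\Ga}\lesssim(\log N)^{1+\alpha}.$$

Now let $\xi\ne0$ be a frequency of $g$. Either $\theta_i\cdot\xi=0$ or $|\theta_i\cdot\xi'|\ge N^{-C}$. Up to an error $O(2^{-s}N^C)$, the integral $\int\omega^s_{\theta_i}(y)\log\frac1{|y\cdot\xi'|}\,dy$ equals $s\log2$ plus a dimensional constant in the first case, and $\log\frac1{|\theta_i\cdot\xi'|}$ in the second. Hence
$$
m_\Omega(\xi)=\frac{S\log2}N\sum_{i:\,v_i\cdot\xi=0}a_i+O(2^{-S}N^C).
$$
The multiplier $m_\Omega$ is continuous away from the origin and has mean zero on spheres. So de Leeuw's theorem \cite[Chapter VII]{SW} applies, with $m_\Omega(0)=0$: the restriction of $m_\Omega$ to $\Z^n$ has norm at most $\|T_\Omega\|_{p'\to p'}=\|T_\Omega\|_{p\to p}$ on $L^{p'}(\mathbb T^n)$. The error term is negligible, because $g$ has only $N^{O(1)}$ frequencies. Lemma \ref{lem:torus} therefore gives
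$$
\frac{\|T_\Omega\|_{p\to p}}{\|\Omega\|_{\Ga}}\gtrsim\frac{S^{\,1-(1+\alpha)\min\{\kappa/p,\ 1/2+1/p\}}}{(\log N)^{2+\alpha}} .
$$
By \eqref{negrange} the exponent of $S$ is positive, so this ratio tends to infinity with $N$.

The quantity $\|T_\Omega\|_{p\to p}$ is a supremum of moduli of continuous linear functionals on $\mathcal X$. By the Banach--Steinhaus theorem it is infinite on a dense $G_\delta$ subset of $\mathcal X$. Intersecting these sets, we find one $\Omega$ for which $T_\Omega$ is unbounded for every rational $p>2$ satisfying \eqref{negrange}.

Suppose that this $T_\Omega$ were of weak type $(p,p)$ for some $p$ satisfying \eqref{negrange}. Interpolation with $L^2$, and duality if $p<2$, would make it bounded at one of those rational exponents. So it is not of weak type $(p,p)$ for any such $p$. Finally, each of the jump, variational and maximal inequalities on $L^p$ implies the weak type $(p,p)$ of $T_\Omega$. For the jump inequality this follows from $\{|T_\varepsilon f-T_{\varepsilon'}f|>\lambda\}\subset\{N_\lambda(\mathcal Tf)\ge1\}$. Hence all of them fail. \qed

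\end{document}
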